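\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Extinguishing Rayleigh--B\'enard Convection\\[3pt] by Fast Vertical Vibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} We study a three-dimensional fluid layer which is heated from below and shaken vertically at a high frequency $\Omega$. Linear theory predicts that shaking raises the critical Rayleigh number without bound. We prove that it also extinguishes developed convection. Below an explicit threshold, every Leray--Hopf solution with initial velocity of size up to $c\,\Omega$ tends exponentially to the conduction state. If two frequencies are used alternately, every Leray--Hopf solution does so. The threshold is exact for stress-free plates, and exact up to $3.2\%$ for rigid plates. For rigid plates we also bound the Nusselt number by a quantity which does not involve the temperature difference.

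\section{Introduction}

Vertical vibration keeps an inverted pendulum upright, and it acts similarly on a fluid heated from below. Zen'kovskaya and Simonenko \cite{ZS} derived the averaged equations for this problem and found that the critical Rayleigh number grows with the intensity of vibration. The linear theory is well developed, see \cite{GS,GL}. Stabilization has been observed in experiments \cite{SGPS}, and simulations show that vibration attenuates turbulent heat transport \cite{W}. The question considered here is whether vibration only protects a fluid which is nearly at rest, or whether it can stop convection of any amplitude.

To our knowledge, no rigorous result on large disturbances exhibits the stabilizing effect. Simonenko \cite{S} and Levenshtam \cite{L} justified the averaging for regular solutions on finite time intervals, and near steady states of the averaged problem. The energy method, applied to modulated layers by Homsy \cite{H}, allows large disturbances but cannot detect the effect. Indeed, the maximal growth rate of the usual energy is a convex function of the instantaneous gravity, so a modulation of zero mean can only increase its time average.

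We answer the question for weak solutions, at all Rayleigh and Prandtl numbers. The first step is to remove a primitive of the fast force from the velocity and to use the energy inequality for the remainder. Cyranka, Mucha, Titi and Zgliczy\'nski \cite{CMTZ} used this device for prescribed forces, whose primitives are small. Here the primitive is of order one, depends on the unknown temperature, and violates the no-slip condition. Next, we add to the energy the mean kinetic energy of the oscillation. This is Kapitza's effective potential, called the vibrogenic potential by Yudovich \cite{Y}. We show that heat conduction dissipates it at an exactly computable rate. Together with Joseph's coupling parameter \cite{J}, this gives a Lyapunov functional up to the linear threshold for stress-free plates, and nearly up to it for rigid ones. Finally, we treat velocities which grow with the frequency and are not described by the averaged equations.

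Section 2 introduces the model and describes the results. In Section 3 we isolate the oscillating part of the flow, and in Section 4 we pass to the averaged system. Stabilization is proved in Section 5. Section 6 deals with sharpness and with heat transport. Two linear estimates are left to the Appendix.

\section{Settings and motivation}

Let $D=\T\times(0,1)$, where $\T$ is a flat two-dimensional torus. We write $(x,z)$ for points of $D$, and $\nabla_h,\Delta_h$ for operators in $x$. In the frame of the container the Boussinesq system reads
\begin{equation}\label{B}
\begin{array}{l}
u_t+u\cdot\nabla u-\sigma\Delta u+\nabla p=\big(\sigma\Ra+a\,h'(t)\big)Te_3,\qquad \dv u=0,\\[4pt]
T_t+u\cdot\nabla T=\Delta T,\qquad T|_{z=0}=1,\quad T|_{z=1}=0.
\end{array}
\end{equation}
Here $\sigma>0$ is the Prandtl number and $\Ra>0$ the Rayleigh number. The function $h$ is the normalized velocity of the container. Except in Theorem 2, we take $h(t)=\sin(\Omega t+\alpha)$ with $\Omega\ge\max\{1,\sigma\}$. The intensity of vibration is measured by the Gershuni number
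\[
G=\frac{a^2}{2\sigma}>0 .
\]
We consider two kinds of plates.

\smallskip
\noindent{\bf Case (R):} rigid plates, $u=0$ on $\partial D$.

\noindent{\bf Case (F):} stress-free plates, $u_3=\partial_zu_1=\partial_zu_2=0$ on $\partial D$. In this case we normalize the conserved momentum by $\int_Du=0$.

\smallskip
Put $\theta=T-(1-z)$ and $X=(u,\theta)$, so that the conduction state is $X=0$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(D)$, and $\|\cdot\|_p$ to $L^p(D)$. Constants may depend on $D,\sigma,\Ra,a$, but never on $\Omega$, $\alpha$ or the solution.

Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial D$, with zero mean in case (F). Let $V=H\cap H^1_0$ in case (R) and $V=H\cap H^1$ in case (F). The Stokes operator $A$ is given by the form $(\nabla u,\nabla v)$ on $V$, and $\lambda_1>0$ is its first eigenvalue. We write $b(u,v,w)=\int_D(u\cdot\nabla v)\cdot w$.

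With $g=(-\Delta)^{-1}\theta$ the solution of the Dirichlet problem, the projection of $\theta e_3$ onto $H$ is
\begin{equation}\label{W}
W\theta=\theta e_3+\nabla\partial_zg=\curl\curl(ge_3),\qquad (W\theta)_3=-\Delta_hg .
\end{equation}
Thus $(W\theta,\zeta)=(\theta,\zeta_3)$ for $\zeta\in H$. Elliptic regularity gives $\|W\theta\|_p\le C_p\|\theta\|_p$ for $1<p<\infty$. For $\theta\in H^1_0$ we have $\|W\theta\|_{H^1}\le C\|\nabla\theta\|$, $(W\theta)_3\in H^1_0$ and
\begin{equation}\label{diss}
(\nabla\theta,\nabla(W\theta)_3)=\|\nabla_h\theta\|^2 .
\end{equation}

\smallskip
\noindent{\bf Weak solutions.} By a solution we mean a weakly continuous pair $X=(u,\theta)$, with $u\in L^\infty_{loc}(H)\cap L^2_{loc}(V)$ and $\theta\in L^\infty(D\times\R_+)\cap L^2_{loc}(H^1_0)$, which satisfies \eqref{B} weakly and obeys
\begin{equation}\label{LH}
\tfrac12\|u\|^2\Big|_s^t+\sigma\int_s^t\|\nabla u\|^2\le\int_s^t(\sigma\Ra+ah')(u_3,\theta)\qquad\text{for all }t\ge s,
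\end{equation}
for $s=0$ and for almost every $s>0$. Such times $s$ are called \emph{good}. Leray's construction gives a solution for all $u(0)\in H$ and $\theta(0)\in L^\infty$. Since $\theta_t=\dv(\nabla\theta-uT)\in L^2_{loc}(H^{-1})$, the function $\theta$ is continuous with values in $L^2$, and
\begin{equation}\label{th}
\tfrac12\|\theta\|^2\Big|_s^t+\int_s^t\|\nabla\theta\|^2=\int_s^t(u_3,\theta).
\end{equation}
A solution is \emph{normalized} if $-1\le T\le2$; then $|\theta|\le2$. By the maximum principle this is a condition on the initial temperature only. Every solution becomes normalized after a finite time. Indeed, $(T-1)_+$ and $T_-$ decay exponentially in $L^2$, and hence in $L^\infty$ by the Nash--Moser estimate, in which a divergence-free drift plays no role.

\smallskip
\noindent{\bf The threshold.} Put $q(\xi)=(\pi^2+\xi)^2$ in case (F) and $q(\xi)=500+24\xi+\xi^2$ in case (R). Define
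\begin{equation}\label{R}
R_*(G)=\min_{\xi>0}\Big\{q(\xi)\,\frac{\xi+\pi^2}{\xi}+G\,\frac{\xi}{\xi+\pi^2}\Big\}.
\end{equation}
In case (F) this is the classical critical Rayleigh number of the linearized averaged equations \cite{ZS,GL}. The product of the two terms is $Gq(\xi)$. Therefore
\begin{equation}\label{Rlow}
R_*(G)>2\pi^2\sqrt G\ \text{ in case (F)},\qquad R_*(G)>44.7\sqrt G\ \text{ in case (R)}.
\end{equation}
In physical units $\Ra/\sqrt G=\sqrt2\,g_0L^2/(V_0\sqrt{\nu\kappa})$. Here $g_0$ is gravity, $L$ the depth, $V_0$ the velocity amplitude of the container, $\nu$ the viscosity and $\kappa$ the diffusivity. This ratio does not involve the temperature difference.

\smallskip
\noindent{\bf Description of the results.} In each statement $\Omega$ is sufficiently large.

\smallskip
{\it 1. One frequency.} If $\Ra<R_*(G)$, all normalized solutions with $\|X(0)\|\le c\,\Omega$ decay exponentially. This covers any prescribed bounded set of normalized data, in particular developed convection in the layer at rest. For large $\sigma$ no size restriction is needed. See Theorem 1.

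{\it 2. Two frequencies.} If $\Ra<R_*(G)$ and the container alternates between the frequencies $\Omega$ and $m\Omega$, every solution decays exponentially, for every $\sigma$. See Theorem 2.

{\it 3. Sharpness.} In wide layers conduction is nonlinearly unstable for $\Ra>R_*(G)$ in case (F), and for $\Ra>1.032\,R_*(G)$ in case (R). See Theorem 3.

{\it 4. Heat transport.} In case (R), normalized solutions with $\|X(0)\|\le c\,\Omega$ satisfy $\Nu\le\max\{1,\Ra/\sqrt{12G}\}$. See Theorem 4.

\smallskip
The required frequency is obtained by compactness. It is not explicit, and it may depend on the horizontal periods. For one frequency and general $\sigma$ we do not exclude solutions which keep a size comparable to $\Omega$ forever. They would be analogues of the rotations of a pendulum locked to its vibrating pivot.

\smallskip
\noindent{\bf A model with two modes.} Consider $y_1'+\sigma y_1=(\sigma\rho+ah')y_2$, $y_2'+y_2=y_1$. The substitution $y_1=v+ahy_2$ removes the large coefficient. Averaging then gives
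\[
v'+\sigma v=\sigma(\rho-G)y_2,\qquad y_2'+y_2=v,
\]
which is stable for $0<\rho<1+G$. For this system
\[
\frac12\frac d{dt}\Big(\frac{v^2}\sigma+Gy_2^2+\lambda y_2^2\Big)=-v^2-(G+\lambda)y_2^2+(\rho+\lambda)vy_2 .
\]
For $G<1$ and $\lambda=1-G$, the right side is negative definite throughout this range of $\rho$. In the fluid, the term $Gy_2^2$ becomes $G\|W\theta\|^2$, and its nonlinear contribution cancels against the vibrational force.

\section{The oscillating part of the flow}

In this section solutions are normalized. Let $\Lambda=\sigma A/\Omega$ and define
\[
S(t)=\Big(h+\frac{h'}{\Omega}\Lambda\Big)(I+\Lambda^2)^{-1}=\mathrm{Im}\Big(e^{i(\Omega t+\alpha)}\,i\Omega(i\Omega+\sigma A)^{-1}\Big),\qquad E(t)=S(t)-h(t)I .
\]
Then $S'+\sigma AS=h'I$. The operator $E$ accounts for the Stokes layers at the plates.

\begin{lemma}\label{LS}
The operators $S$ and $E$ are self-adjoint contractions in $H$ and in $V$. Moreover,
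\begin{align}
\|E\zeta\|&\le(\sigma/\Omega)^{1/2}\|\nabla\zeta\|,&&\zeta\in V,\label{E1}\\
\|EW\theta\|^2&\le C\Omega^{-1/2}\|\theta\|\,\|\nabla\theta\|,&&\theta\in H^1_0,\label{E2}\\
\|SW\theta\|_p&\le C_p\|\theta\|_p,&&2\le p<\infty,\label{Sp}
\end{align}
where $C_p$ depends only on $p$ and $D$.
\end{lemma}

\pf At a spectral value $y$ of $\Lambda$, the symbols of $S$ and $E$ are bounded by $(1+y^2)^{-1/2}$ and $y(1+y^2)^{-1/2}\le\min\{1,y^{1/2}\}$, respectively. This gives the first assertion and \eqref{E1}. Estimate \eqref{Sp} is proved in the Appendix.

For \eqref{E2} write $w=W\theta=\curl\psi$, where $\psi=\curl(ge_3)$ vanishes on $\partial D$. Let $\varepsilon=\Omega^{-1/2}/4$, and let $D_\varepsilon$ be the $2\varepsilon$-neighbourhood of the plates. Take a standard cut-off $\chi(z)$ which vanishes near the plates and equals $1$ outside $D_\varepsilon$. Then $w^\varepsilon=\curl(\chi\psi)\in V$. The Poincar\'e and trace inequalities give
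\[
\varepsilon^{-2}\|\psi\|^2_{L^2(D_\varepsilon)}\le C\|\nabla\psi\|^2_{L^2(D_\varepsilon)}\le C\varepsilon\|\theta\|\,\|\nabla\theta\| .
\]
Hence, by \eqref{E1},
\[
\|Ew\|\le\|w-w^\varepsilon\|+C\varepsilon\|\nabla w^\varepsilon\|\le C(\varepsilon\|\theta\|\,\|\nabla\theta\|)^{1/2}+C\varepsilon\|\nabla\theta\| .
\]
This proves \eqref{E2} if $\varepsilon\|\nabla\theta\|\le\|\theta\|$. Otherwise use $\|Ew\|\le\|\theta\|$. \qed

\medskip
We split the velocity as
\begin{equation}\label{split}
u=v+U,\qquad U=aS(t)W\theta,
\end{equation}
and put $Y=(v,\theta)$. The norms $\|X\|$ and $\|Y\|$ differ at most by the factor $1+a$.

\begin{lemma}\label{LA}
For $\zeta\in V$ we have
\begin{equation}\label{veq}
\langle v_t,\zeta\rangle+\sigma(\nabla v,\nabla\zeta)=\sigma\Ra(\theta,\zeta_3)+b(u,\zeta,u)+a(\nabla\theta-uT,\nabla(S\zeta)_3).
\end{equation}
For good $s$ and all $t\ge s$,
\begin{gather}
\tfrac12\|v\|^2\Big|_s^t+\sigma\int_s^t\|\nabla v\|^2\le\int_s^t\Big[\sigma\Ra(\theta,v_3)+b(u,v,U)+a(\nabla\theta-uT,\nabla(Sv)_3)\Big],\label{ven}\\
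\|X(t)\|^2+\int_s^t\big(\|\nabla v\|^2+\|\nabla\theta\|^2\big)\le Ce^{C(t-s)}\|X(s)\|^2 .\label{apr}
\end{gather}
\end{lemma}

\pf Put $w=W\theta$, so that $w\in C(H)$ and $w_t\in L^2_{loc}(V')$. For fixed $\Omega$, the operators $S$ and $S'$ gain one power of $A$. Hence $U\in H^1_{loc}(V)$ is an admissible test function for $u$. It solves
\[
U_t+\sigma AU=ah'w+aSw_t,\qquad\text{where}\quad\langle Sw_t,\zeta\rangle=-(\nabla\theta-uT,\nabla(S\zeta)_3).
\]
Subtracting this from the equation for $u$ gives \eqref{veq}. Next write $\|v\|^2=\|u\|^2-2(u,U)+\|U\|^2$. Use \eqref{LH} for the first term and the two equations for the others. The only trilinear term left is $b(u,u,U)=b(u,v,U)$, and we obtain \eqref{ven}.

By \eqref{Sp} and $|\theta|\le2$ we have $\|U\|_6\le C$ and $\|U\|_4^2\le C\|\theta\|$. Therefore
\[
|b(u,v,U)|\le\|\nabla v\|\big(\|v\|_3\|U\|_6+\|U\|_4^2\big)\le C\|v\|^{1/2}\|\nabla v\|^{3/2}+C\|\theta\|\,\|\nabla v\| .
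\]
The last term in \eqref{ven} is at most $C(\|\nabla\theta\|+\|Y\|)\|\nabla v\|$. So the integrand on the right of \eqref{ven} is bounded by $\frac\sigma2\|\nabla v\|^2+C_1\|\nabla\theta\|^2+C\|Y\|^2$. Add \eqref{th} multiplied by $C_1+1$, and apply Gronwall's lemma. \qed

\section{The averaged system}

We now let $\Omega\to\infty$. The solutions are divided by their size, so that arbitrarily small data are included. Write $Q=D\times(0,\tau)$.

\begin{proposition}\label{P}
Fix $\tau,M>0$. Let $X_j$ be normalized solutions with $h=h_j$ of frequency $\Omega_j\to\infty$. Suppose that $\|X_j(0)\|\le M\delta_j$, where $0<\delta_j\to\delta<\infty$. Along a subsequence, $Y_j/\delta_j$ converges to some $Y=(v,\theta)$ strongly in $L^2(Q)$, weakly in $L^2(0,\tau;H^1)$, and weakly in $L^2(D)$ at every time. Put $w=W\theta$ and $T=1-z+\delta\theta$. Then the following hold.

{\rm(a)} We have $\theta_t=\dv(\nabla\theta-vT)$, and \eqref{th} holds with $v$ in place of $u$. Moreover, $\delta_j^{-2}\int_Q(u_j)_3\,\theta_j\to\int_Qv_3\theta$.

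{\rm(b)} Call a time \emph{regular} if it is good for all $j$ and $Y_j/\delta_j$ converges strongly in $L^2(D)$ at that time. Almost all times are regular. For regular $s<t$,
\begin{equation}\label{key}
\frac12\Big(\frac{\|v\|^2}\sigma+G\|w\|^2\Big)\Big|_s^t+\int_s^t\big(\|\nabla v\|^2+G\|\nabla_h\theta\|^2\big)\le\Ra\int_s^t(v_3,\theta).
\end{equation}

{\rm(c)} If $\delta=0$, then
\begin{equation}\label{lin}
v_t+\sigma Av=\sigma W(\Ra\,\theta-Gw_3),\qquad\theta_t-\Delta\theta=v_3 .
\end{equation}
\end{proposition}

\pf A tilde denotes division by $\delta_j$.

{\it Compactness.} By \eqref{apr}, $\tilde v_j$ and $\tilde\theta_j$ are bounded in $L^\infty L^2\cap L^2H^1$, hence in $L^{10/3}(Q)$ and in $L^{8/3}L^4$. By \eqref{Sp}, the last two bounds also hold for $\tilde U_j$. The equations then bound $\partial_t\tilde v_j$ in $L^{4/3}V'$ and $\partial_t\tilde\theta_j$ in $L^2H^{-1}$. The Aubin--Lions lemma gives the stated convergences, and a further subsequence makes almost all times regular.

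By \eqref{E2}, $\tilde U_j-ah_jw\to0$ in $L^2(Q)$. The functions $T_j$ and $U_j$ are bounded in $L^p(Q)$ for all finite $p$. Interpolation gives
\[
\tilde u_j-(v+ah_jw)\to0\ \text{ in }L^3(Q),\qquad T_j-T\to0,\quad U_j-a\delta h_jw\to0\ \text{ in }L^6(Q).
\]
Consequently, in $L^2(Q)$,
\begin{equation}\label{prod}
\tilde u_jT_j-(v+ah_jw)T\to0,\qquad \tilde u_j\otimes U_j-a\delta h_j(v+ah_jw)\otimes w\to0 .
\end{equation}
In $L^\infty(0,\tau)$ we have $h_j\rightharpoonup0$ and $h_j^2\rightharpoonup\frac12$ weakly-$*$. By \eqref{E1}, $S_j\tilde v_j-h_jv\to0$ in $L^2(Q)$. The following sequences are bounded in $L^2V$, so their weak limits in that space are
\begin{equation}\label{weak}
h_j\tilde v_j\rightharpoonup0,\qquad S_j\tilde v_j\rightharpoonup0,\qquad h_j^2\tilde v_j\rightharpoonup\tfrac12v,\qquad h_jS_j\tilde v_j\rightharpoonup\tfrac12v .
\end{equation}

{\it The temperature.} Assertion (a) follows from \eqref{prod} and the convergence of $\tilde u_j$ and $\tilde\theta_j$. Compare \eqref{th} for $\tilde\theta_j$ and for $\theta$ between regular times $s<t$. The $L^2$ norms of the gradients converge, so $\nabla\tilde\theta_j\to\nabla\theta$ strongly in $L^2(D\times(s,t))$. By \eqref{weak},
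\[
\int_s^t(\nabla\tilde\theta_j,\nabla(S_j\tilde v_j)_3)\to0 .
\]

{\it The energy.} Divide \eqref{ven} by $\delta_j^2$. Using the last limit, \eqref{prod}, \eqref{weak} and $a^2/2=\sigma G$, we get
\begin{equation}\label{e1}
\frac1{2\sigma}\|v\|^2\Big|_s^t+\int_s^t\|\nabla v\|^2\le\int_s^t\Big[\Ra(v_3,\theta)+G\,b(w,v,\delta w-Te_3)\Big].
\end{equation}
The map $\theta\mapsto(W\theta)_3$ is symmetric, it is bounded in $H^1_0$, and $\|w\|^2=(\theta,w_3)$. So we may test the equation for $\theta$ with $w_3$. By \eqref{diss},
\begin{equation}\label{e2}
\tfrac12\|w\|^2\Big|_s^t+\int_s^t\|\nabla_h\theta\|^2=\int_s^tb(v,w,Te_3).
\end{equation}
By \eqref{W}, $Te_3=\delta w+\nabla\Phi$ with $\Phi=z-z^2/2-\delta\,\partial_zg\in H^2$. Both $v$ and $w$ are divergence-free and tangent to the plates. Hence
\[
b(v,w,Te_3)=b(v,w,\nabla\Phi)=-\int_Dv\otimes w:\nabla^2\Phi=b(w,v,\nabla\Phi)=-b(w,v,\delta w-Te_3).
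\]
Adding $G$ times \eqref{e2} to \eqref{e1} gives \eqref{key}.

{\it The case $\delta=0$.} Divide \eqref{veq} by $\delta_j$, and let $\zeta$ be an eigenfunction of $A$. Then $b(\tilde u_j,\zeta,u_j)=O(\delta_j)$, and $S_j\zeta-h_j\zeta\to0$ in $V$ uniformly in time. The last term of \eqref{veq} converges, as a distribution in time, to $-\sigma G((1-z)w,\nabla\zeta_3)=-\sigma G(w_3,\zeta_3)$. This proves (c). \qed

\begin{lemma}\label{LC}
There is $\lambda>0$ such that, for all $v\in V$ and $\theta\in H^1_0$,
\[
(R_*(G)+\lambda)\,|(v_3,\theta)|\le\|\nabla v\|^2+G\|\nabla_h\theta\|^2+\lambda\|\nabla\theta\|^2 .
\]
\end{lemma}

\pf Let $P_1(\xi)$ and $P_2(\xi)$ be the two terms in \eqref{R}, and let $\xi_*$ be a minimizer. Put $\lambda=P_1(\xi_*)-P_2(\xi_*)$. At $\xi_*$ we have $P_1'=-P_2'$, so $\lambda P_2'=(P_1P_2)'=Gq'>0$. Since $P_2'>0$, it follows that $\lambda>0$. The function
\[
F(\xi)=P_1(P_2+\lambda)=q(\xi)\big(G+\lambda(1+\pi^2/\xi)\big)
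\]
is a positive combination of $\xi^2,\xi,1,\xi^{-1}$, hence convex. Also $F'(\xi_*)=P_1(P_1'+P_2')(\xi_*)=0$. Therefore
\begin{equation}\label{F}
2\sqrt{F(\xi)}\ge2P_1(\xi_*)=R_*(G)+\lambda\qquad\text{for all }\xi>0 .
\end{equation}

It suffices to prove the lemma for one horizontal Fourier mode $k$. We may assume $k\ne0$, because $v_3$ has zero horizontal mean. Let $\xi=|k|^2$, and let $f(z)$ and $\vartheta(z)$ be the coefficients of $v_3$ and $\theta$. Norms of these functions are taken in $L^2(0,1)$. Since $\dv v=0$, the mode contributes to $\|\nabla v\|^2$ at least
\begin{equation}\label{mode}
\xi^{-1}\big(\|f''\|^2+2\xi\|f'\|^2+\xi^2\|f\|^2\big).
\end{equation}
Its contribution to the other two terms is at least $(G\xi+\lambda(\xi+\pi^2))\|\vartheta\|^2$.

In case (F) we have $f\in H^2\cap H^1_0$, so \eqref{mode} is at least $\xi^{-1}q(\xi)\|f\|^2$. In case (R) we have $f\in H^2_0$, and the same is true for $\xi\le12$ by \eqref{beam} in the Appendix. The sum of the contributions is then at least $2\sqrt{F(\xi)}\,\|f\|\,\|\vartheta\|$, and \eqref{F} applies.

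It remains to consider case (R) with $\xi>12$. By \eqref{beam} at $\xi=12$ and $\|f'\|\ge\pi\|f\|$, we may use $\tilde q(\xi)=788+2\pi^2(\xi-12)+\xi^2$ in place of $q$. The function $\tilde q(\xi)(1+\pi^2/\xi)$ is convex, and its derivative at $12$ is
\[
(24+2\pi^2)(1+\pi^2/12)-932\pi^2/144>0 .
\]
So the analogue of $F$ built from $\tilde q$ increases on $[12,\infty)$. It equals $F(12)$ at $\xi=12$, and \eqref{F} applies again. \qed

\section{Stabilization}

We first show that normalized solutions contract over a fixed time, in two overlapping ranges of size. Consider the property
\begin{equation}\label{half}
\|X(t)\|\le\tfrac12\|X(s)\|\qquad\text{for all }t\in[s+\tau-1,s+\tau].
\end{equation}

\begin{lemma}\label{Lb}
Let $\Ra<R_*(G)$. There is $\tau_1$ such that, for all $\tau\ge\tau_1$ and $M>0$, there is $\Omega_0$ with the following property. If $\Omega\ge\Omega_0$, $s$ is good and $\|X(s)\|\le M$, then \eqref{half} holds.
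\end{lemma}

\pf Let $\tau>3$ and suppose the assertion fails. After shifting time we obtain solutions $X_j$ violating \eqref{half} with $s=0$, $\Omega_j\to\infty$ and $\delta_j=\|X_j(0)\|\le M$. By \eqref{apr}, $\delta_j>0$. Apply Proposition \ref{P} and set
\[
\mathcal L=\sigma^{-1}\|v\|^2+G\|w\|^2+\lambda\|\theta\|^2,
\]
which is comparable to $\|Y\|^2$. Add \eqref{key} to $\lambda$ times the energy identity for $\theta$. Lemma \ref{LC}, the assumption $\Ra<R_*(G)$ and the Poincar\'e inequality give
\[
\mathcal L(t)+c_1\int_s^t\mathcal L\le\mathcal L(s)\qquad\text{for regular }s<t,
\]
with $c_1>0$. Thus $\mathcal L$ is nonincreasing on regular times, and $\mathcal L(t)\le\mathcal L(s)/(c_1(t-s))$.

Take regular times $s\in(0,1)$ and $t\in(\tau-2,\tau-1)$. By \eqref{apr}, $\mathcal L(s)\le C$. Strong convergence at time $t$, followed by \eqref{apr} started at $t$, yields
\[
\limsup_j\ \sup_{[\tau-1,\tau]}\|X_j\|^2/\delta_j^2\le C/(\tau-3).
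\]
Here $C$ does not depend on $\tau$ or $M$. This is a contradiction for large $\tau$. \qed

\medskip
The next lemma holds at every Rayleigh number.

\begin{lemma}\label{Ll}
There is $\tau_2$ such that, for every $\tau\ge\tau_2$, there are $M,c>0$ with the following property. If $s$ is good and $M\le\|X(s)\|\le c\,\Omega$, then \eqref{half} holds. Moreover, there is $c_D>0$, depending only on $D$, such that for $G\le c_D\sigma$ the upper bound on $\|X(s)\|$ is not needed.
\end{lemma}

\pf We argue by contradiction, shift the initial time to $0$, and omit the sequence index. Thus $\delta=\|X(0)\|\to\infty$ and, for the first assertion, $\delta/\Omega\to0$. By \eqref{apr}, \eqref{th} and $|\theta|\le2$,
\begin{equation}\label{sizes}
\sup_{[0,\tau]}\|v\|+\|\nabla v\|_{L^2(Q)}+\|v\|_{L^3(Q)}\le C_\tau\delta,\qquad\|\nabla\theta\|_{L^2(Q)}\le C_\tau\delta^{1/2}.
\end{equation}
We claim that, uniformly in good $s$ and $t$ with $0\le s\le t\le\tau$,
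\begin{equation}\label{claim}
\|v(t)\|^2+\sigma\lambda_1\int_s^t\|v\|^2\le\|v(s)\|^2+o(\delta^2).
\end{equation}
Here $t$ need not be good. Assume this for the moment. Starting from time $0$, we find a good $s<\tau-1$ with
\[
\|v(s)\|^2\le\frac{(1+a)^2\delta^2}{\sigma\lambda_1(\tau-1)}+o(\delta^2).
\]
Starting from this $s$, we get $\|v\|\le(\frac14+o(1))\delta$ on $[\tau-1,\tau]$, provided $\tau\ge\tau_2=2+16(1+a)^2/(\sigma\lambda_1)$. Since $\|X\|\le\|v\|+C$, this gives \eqref{half}, a contradiction.

We prove \eqref{claim}. Put $w=W\theta$. By \eqref{sizes}, all terms on the right of \eqref{ven} contribute $O(\delta^{3/2})$, except
\[
a\,I,\qquad I=b(v,v,Sw)-b(v,Sv,Te_3).
\]
By Lemma \ref{LS}, $|I|\le C_D\|\nabla v\|^2$ with $C_D$ depending only on $D$. If $G\le\sigma/(8C_D^2)$, then $aC_D\le\sigma/2$, so this term is absorbed by the viscosity. This proves the second assertion.

In general, write $Te_3=w+\nabla\Phi$ with $\Phi=z-z^2/2-\partial_zg$. Then
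\[
I=b(v,v,Ew)-b(v,Ev,Te_3)-h\,b(v,v,\nabla\Phi).
\]
We show that the time integral of each term is $o(\delta^2)$. Let $\Pi_N$ be the spectral projection of $A$ onto eigenvalues at most $N$. Its range consists of smooth fields, and $\|v-\Pi_Nv\|\le N^{-1/2}\|\nabla v\|$.

{\it The first term.} By \eqref{E2} and \eqref{sizes}, $\|Ew\|^2_{L^2(Q)}\le C(\delta/\Omega)^{1/2}\to0$. By \eqref{Sp}, $Ew$ is bounded in every $L^p(Q)$ with $p<\infty$. Hence $Ew\to0$ in $L^6(Q)$, and H\"older's inequality applies.

{\it The second term.} Split the advecting field into $v-\Pi_Nv$ and $\Pi_Nv$. Integrate by parts in the second piece and use \eqref{E1}. This gives
\[
|b(v,Ev,Te_3)|\le CN^{-1/2}\|\nabla v\|^2+C_N\Omega^{-1/2}\|v\|\,\|\nabla T\|\,\|\nabla v\| .
\]
The time integral is at most $\delta^2\big(CN^{-1/2}+C_N(\delta/\Omega)^{1/2}\big)$. We pass to the limit along the sequence, and then let $N\to\infty$.

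{\it The third term.} For $v\in V$ and $\Psi\in H^2$, integration by parts gives
\begin{equation}\label{two}
b(v,v,\nabla\Psi)=-\int_D\Psi\sum_{i,k}\partial_iv_k\,\partial_kv_i=-\int_Dv\otimes v:\nabla^2\Psi .
\end{equation}
There are no boundary terms, because the plates are flat and $v_3$ vanishes on them. Let $\Phi^r=z-z^2/2-\partial_ze^{r\Delta}g$, where $e^{r\Delta}$ is the Dirichlet heat semigroup. Since $g-e^{r\Delta}g=\int_0^re^{r'\Delta}\theta\,dr'$, we have $\|\Phi-\Phi^r\|_\infty\le Cr^{1/2}$. Define
\[
J(t)=-\int_D\Pi_Nv\otimes\Pi_Nv:\nabla^2\Phi^r .
\]
Apply the first formula in \eqref{two} to $\Phi-\Phi^r$ and the second to $\Phi^r$. Then
\[
\int_0^\tau|b(v,v,\nabla\Phi)-J|\le\big(Cr^{1/2}+C_rN^{-1/2}\big)\delta^2 .
\]
The equations give $\|\theta_t\|_{L^1H^{-1}}\le C\delta$ and $\|\Pi_Nv_t\|_{L^1L^2}\le C_N\delta^2$. Hence $|J|\le C_r\delta^2$ and $\|J'\|_{L^1}\le C_{r,N}\delta^3$. As $h=-h''/\Omega^2$, an integration by parts in time yields
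\[
\Big|\int_s^thJ\Big|\le C_{r,N}\,\delta^3/\Omega=o(\delta^2).
\]
Finally let $N\to\infty$ and then $r\to0$. This proves \eqref{claim}. \qed

\medskip
\noindent{\bf The case of one frequency}

\begin{theorem}\label{T1}
Consider case {\rm(R)} or {\rm(F)}, and let $\Ra<R_*(G)$. There are $c,C,\gamma,\Omega_0>0$ such that, for $\Omega\ge\Omega_0$, every normalized solution satisfies
\begin{equation}\label{dec}
\|X(t)\|\le Ce^{-\gamma(t-s)}\|X(s)\|,\qquad t\ge s,
\end{equation}
whenever $s$ is good and $\|X(s)\|\le c\,\Omega$. If $G\le c_D\sigma$, the last condition can be omitted.
\end{theorem}

\pf Fix $\tau=\max\{\tau_1,\tau_2\}$. Take $M$ and $c$ from Lemma \ref{Ll}, and then $\Omega_0$ from Lemma \ref{Lb}. Property \eqref{half} now holds whenever $s$ is good and $\|X(s)\|\le c\,\Omega$. Choose good times $s_0=s$ and $s_{i+1}\in[s_i+\tau-1,s_i+\tau]$. By induction, $\|X(s_i)\|\le2^{-i}\|X(s)\|$. Between these times use \eqref{apr}. \qed

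\medskip
The proof of \eqref{dec} uses the form of $h$ only on $[s,t]$. We also need a bound for larger data. For a normalized solution, the right side of \eqref{LH} has integrand at most $C\Omega\|u\|$. Gronwall's lemma gives
\begin{equation}\label{crude}
\|X(t)\|\le e^{-\sigma\lambda_1(t-s)/2}\|X(s)\|+C_*\Omega\qquad\text{for good }s\text{ and }t\ge s.
\end{equation}
Thus only solutions of size comparable to $\Omega$ can escape Theorem \ref{T1}. A solution cannot have this size for two very different frequencies at once.

\medskip
\noindent{\bf The case of two frequencies}

\begin{theorem}\label{T2}
Consider case {\rm(R)} or {\rm(F)}. Let $\sigma>0$ and $\Ra<R_*(G)$. There are $m\in\mathbb N$ and $\ell_0,\Omega_0>0$ with the following property. Let $\Omega\ge\Omega_0$ and $\ell\ge\ell_0$, with $\ell\,\Omega\in2\pi\mathbb N$. Let $h$ be the $2\ell$-periodic function given by
\[
h(t)=\sin\Omega t\ \text{ on }[0,\ell],\qquad h(t)=\sin m\Omega t\ \text{ on }[\ell,2\ell].
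\]
Then every solution of \eqref{B} converges exponentially in $L^2$ to the conduction state. For normalized solutions, $\|X(t)\|\le C\,2^{-t/(2\ell)}\|X(0)\|$.
\end{theorem}

\pf After discarding finitely many periods, we may assume that the solution is normalized. The switching times need not be good, so we use
\[
N_i=\limsup_{t\downarrow i\ell}\|X(t)\| .
\]
By \eqref{LH} and the continuity of $\theta$, we have $N_0\le\|X(0)\|$. For the same reason, $N_{i+1}\le\liminf\|X(s)\|$ as $s\uparrow(i+1)\ell$ through good times.

Let $\omega\in\{\Omega,m\Omega\}$ be the frequency on $(i\ell,(i+1)\ell)$, and start from good times decreasing to $i\ell$. We may use \eqref{crude} always, and \eqref{dec} if $N_i<c\,\omega$. With $C$ from \eqref{dec}, put $K=\max\{C,1+C_*/c\}$. In both cases $\|X\|\le KN_i$ on this interval, and $N_{i+1}\le KN_i$.

Choose $\ell_0$ so that $Ce^{-\gamma\ell_0}\le1/(2K)$ and $e^{-\sigma\lambda_1\ell_0/2}\le1/(4K)$. The same two estimates then give
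\[
N_{i+1}\le\frac{N_i}{2K}\qquad\text{unless}\qquad N_i\in I_\omega=[c\,\omega,\ 4KC_*\omega].
\]
Take $m>4K^2C_*/c$, and let $i$ be even. If $N_i\in I_\Omega$, then $N_{i+1}\le4K^2C_*\Omega<c\,m\Omega$, so $N_{i+1}\notin I_{m\Omega}$. Hence at least one half of each period contracts by the factor $1/(2K)$, while the other expands at most by $K$. We conclude that $N_{i+2}\le N_i/2$. \qed

\section{Sharpness and heat transport}

\begin{theorem}\label{T3}
Let $\Ra>R_*(G)$ in case {\rm(F)}, or $\Ra>1.032\,R_*(G)$ in case {\rm(R)}. There is an open interval $\mathcal I\subset(0,\infty)$, depending only on $\Ra$, $G$ and the case, with the following property. Suppose that $\T$ has a wave vector $k$ with $|k|^2\in\mathcal I$, as all sufficiently wide rectangular tori do. Then there are $\varepsilon_0,\Omega_0>0$ such that, for each $\Omega\ge\Omega_0$, there are arbitrarily small initial data from which every solution satisfies $\sup_t\|X(t)\|>\varepsilon_0$.
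\end{theorem}

\pf Write \eqref{lin} as $Y_t=\mathcal AY$. The operator $\mathcal A$ is a bounded perturbation of a negative self-adjoint operator with compact resolvent. It therefore generates an analytic semigroup, compact for $t>0$.

{\it A positive eigenvalue.} For $\mu\ge0$ consider the symmetric form on $V$
\[
\mathcal Q_\mu(v)=\frac\mu\sigma\|v\|^2+\|\nabla v\|^2-\Big(\big(\Ra+G\Delta_h(-\Delta)^{-1}\big)(\mu-\Delta)^{-1}v_3,\ v_3\Big).
\]
Its lowest eigenvalue is continuous in $\mu$ and positive for large $\mu$. If $\mathcal Q_0$ takes a negative value, this eigenvalue vanishes at some $\mu>0$. The corresponding eigenfunction $v$, together with $\theta=(\mu-\Delta)^{-1}v_3$, gives $\mathcal AY=\mu Y$.

Let $\xi=|k|^2$ and $v=\big(-\xi^{-1}f'(z)\,k\sin(k\cdot x),\ f(z)\cos(k\cdot x)\big)$. Expand $f$ in a sine series, and put $f_1=\sqrt2\int_0^1f\sin\pi z\,dz$. If $\Ra>G\xi/(\xi+\pi^2)$, all sine modes make a nonpositive contribution through the last term of $\mathcal Q_0$. Keeping only the first one, we find $\mathcal Q_0(v)<0$ as soon as
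\[
\Ra>\frac{\|f''\|^2+2\xi\|f'\|^2+\xi^2\|f\|^2}{f_1^2}\cdot\frac{\xi+\pi^2}\xi+\frac{G\xi}{\xi+\pi^2}.
\]
In case (F) take $f=\sin\pi z$; the first fraction is then $q(\xi)$. In case (R) take $f=z^2(1-z)^2$. Then
\[
\|f''\|^2=504\|f\|^2,\quad\|f'\|^2=12\|f\|^2,\quad f_1^2=\frac{20160(12-\pi^2)^2}{\pi^{10}}\|f\|^2>0.977\|f\|^2 .
\]
The first fraction is thus less than $(1.008/0.977)\,q(\xi)<1.032\,q(\xi)$. In both cases the condition holds for $\xi$ in a neighbourhood $\mathcal I$ of $\xi_*$.

{\it Nonlinear instability.} Split $Y=Y_++Y_-$, where $Y_+$ is the spectral projection onto the eigenvalues of maximal real part. There are $\mu_1>\mu_2>0$ and an equivalent norm $|Y|=\max\{|Y_+|,|Y_-|\}$ such that
\[
|e^{t\mathcal A}Y_+|\ge e^{\mu_1t}|Y_+|,\qquad|e^{t\mathcal A}Y_-|\le e^{\mu_2t}|Y_-|\qquad(t\ge0).
\]
Put $\varepsilon=(e^{\mu_1}-e^{\mu_2})/2$. There are $\varepsilon_0,\Omega_0>0$ such that, for $\Omega\ge\Omega_0$, normalized solutions satisfy
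\[
\int_1^2|Y(s+t)-e^{t\mathcal A}Y(s)|^2dt\le\varepsilon^2|Y(s)|^2
\]
whenever $s$ is good and $\|X(s)\|\le\varepsilon_0$. Otherwise we could choose counterexamples with $\Omega_j\to\infty$ and $\delta_j=\|X_j(s_j)\|\to0$. They would contradict Proposition \ref{P}(c) and the compactness of $e^{t\mathcal A}$.

Hence there is a good $s'\in[s+1,s+2]$ with $|Y(s')-e^{(s'-s)\mathcal A}Y(s)|\le\varepsilon|Y(s)|$. If $Y(s)$ lies in the cone $|Y_-|\le|Y_+|$, then so does $Y(s')$, and $|Y(s')|\ge e^{\mu_2}|Y(s)|$. The interior of the cone contains smooth elements. Take a small multiple of one of them as $Y(0)$, and define $u(0)$ by \eqref{split}. The resulting solutions are normalized, and by iteration they cannot stay in the ball $\|X\|\le\varepsilon_0$. \qed

\medskip
Above the threshold, vibration still limits the Nusselt number
\[
\Nu=1+\limsup_{t\to\infty}\frac1{t|D|}\int_0^t(u_3,\theta).
\]
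Without vibration the classical bound is $\Nu\le C\Ra^{1/2}$, see \cite{Ho,DC}. We use the background method of Doering and Constantin \cite{DC}, combined with the additional dissipation in \eqref{key}.

\begin{theorem}\label{T4}
Consider case {\rm(R)}, with any $\Ra,\sigma,G>0$. There are $c,\Omega_0>0$ such that, for $\Omega\ge\Omega_0$, every normalized solution with $\|X(0)\|\le c\,\Omega$ satisfies
\[
\Nu\le\max\Big\{1,\ \frac{\Ra}{\sqrt{12G}}\Big\}.
\]
\end{theorem}

\pf By Theorem \ref{T1} and \eqref{Rlow}, we may assume that $d=\sqrt{12G}/\Ra<1/2$. Iterate Lemma \ref{Ll}, using \eqref{apr} when $\|X\|<M$. For large $\Omega$ this shows that eventually $\|X(t)\|\le M_1$, with $M_1$ independent of $\Omega$.

Consider any limit given by Proposition \ref{P}, with $\delta_j=1$ and $\|X_j\|\le M_1$ on $[0,\tau]$. Let $\rho(z)=1/(2d)$ within distance $d$ of the plates, and $\rho=0$ elsewhere. Put $\eta(z)=\int_0^z(1-\rho)$, so that $\eta\in H^1_0$. Testing the equation for $\theta$ with $2\eta-\theta$ gives
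\[
(v_3,\theta)=\frac d{dt}\Big[2(\theta,\eta)-\tfrac12\|\theta\|^2\Big]+2(\rho v_3,\theta)+2(\partial_z\theta,\eta')-\|\nabla\theta\|^2 .
\]
The last two terms together are at most $\|\eta'\|^2=|D|(\frac1{2d}-1)$.

Let $v_h=(v_1,v_2)$. Incompressibility and the no-slip condition give
\[
\int_\T v_3\theta\,dx=\int_\T\Big(\int_0^z(z-z')\,\partial_zv_h(x,z')\,dz'\Big)\cdot\nabla_h\theta\,dx .
\]
A similar formula holds near the upper plate. By the Cauchy--Schwarz inequality,
\[
2(\rho v_3,\theta)\le\frac d{\sqrt{12}}\|\nabla v\|\,\|\nabla_h\theta\|\le\frac1{2\Ra}\big(\|\nabla v\|^2+G\|\nabla_h\theta\|^2\big).
\]
Integrate between regular times tending to $0$ and $\tau$, and use \eqref{key}. We obtain
\[
\int_0^\tau(v_3,\theta)\le|D|\,(d^{-1}-2)\,\tau+C_0,
\]
with $C_0$ independent of $\tau$. Fix $\tau>C_0/|D|$. By Proposition \ref{P}(a) and a contradiction argument, for large $\Omega$ we have
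\[
\int_s^{s+\tau}(u_3,\theta)\le|D|\,(d^{-1}-1)\,\tau
\]
for all sufficiently late good $s$. By continuity this holds for all sufficiently late $s$. Hence $\Nu\le d^{-1}$. \qed

\section{Appendix}

\noindent{\bf Proof of \eqref{Sp}.} It suffices to bound $\mu(\mu+A)^{-1}W\theta$ in $L^p$, where $\mu=i\Omega/\sigma$ and $|\mu|\ge1$.

In case (F), extend the horizontal components evenly and the vertical component oddly in $z$. The operator becomes convolution with the kernel $\mu e^{-\sqrt\mu|y|}/(4\pi|y|)$, $y\in\R^3$. The $L^1$ norm of this kernel is $2$.

In case (R) we use the theorem of Abe and Shibata \cite{AS}. For $1<p<\infty$ and imaginary $\mu$ with $|\mu|\ge1$, the solution of
\[
\mu y-\Delta y+\nabla\pi=f,\quad\dv y=0\ \text{ in }\R^2\times(0,1),\qquad y|_{z=0,1}=0,
\]
satisfies $|\mu|\,\|y\|_{L^p}\le C_p\|f\|_{L^p}$. The map $f\mapsto\mu y$ is a Fourier multiplier in $x$, with values in the bounded operators on $L^p(0,1)^3$. Its symbol is the solution operator of a two-point boundary value problem, and it is continuous in the wave vector $k\ne0$. Multiply the symbol by a smooth scalar function which vanishes near $0$ and equals $1$ outside a small disc containing no other wave vector of $\T$. By de Leeuw's transference theorem in its operator-valued form \cite[Section 5.7]{HNVW}, a continuous $L^p$ multiplier on $\R^2$ restricts to an $L^p$ multiplier on $\T$, with no larger norm. By \eqref{W}, $W\theta$ has no mode $k=0$. This proves \eqref{Sp}. \qed

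\medskip
\noindent{\bf An inequality for clamped functions.} For $f\in H^2_0(0,1)$ and $0\le\xi\le12$,
\begin{equation}\label{beam}
\|f''\|^2+2\xi\|f'\|^2\ge(500+24\xi)\|f\|^2 .
\end{equation}
Both sides are affine in $\xi$, so it is enough to check $\xi=0$ and $\xi=12$. The even and odd parts of $f$ about $z=\frac12$ can be treated separately. An odd function vanishes at $0,\frac12,1$, so $\|f''\|^2\ge(2\pi)^4\|f\|^2\ge788\|f\|^2$.

The even eigenfunctions of $f''''-2\xi f''=\beta f$ are combinations of $\cos r(z-\frac12)$ and $\cosh r_1(z-\frac12)$, where $r_1^2=r^2+2\xi$ and $\beta=r^2r_1^2$. The boundary conditions require
\[
r\tan(r/2)+r_1\tanh(r_1/2)=0 .
\]
There is no root in $(0,\pi]$, and the left side increases on $(\pi,2\pi)$. For $(\xi,\beta)=(0,500)$ we have $r=r_1=4.7287\ldots$, and the two terms are $-4.652\ldots$ and $4.645\ldots$. For $(\xi,\beta)=(12,788)$ we have $r=4.3044\ldots$ and $r_1=6.5214\ldots$, and the two terms are $-6.549\ldots$ and $6.502\ldots$. Both sums are negative. So the lowest even eigenvalues exceed $500$ and $788$, respectively, and \eqref{beam} follows. \qed

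\end{document}
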